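\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The Richtmyer--Meshkov growth law]{The growth law of the broadband Richtmyer--Meshkov instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Richtmyer--Meshkov instability in the impulsive incompressible model, in any dimension, for an initial perturbation with power spectrum $k^m$. Inogamov and Youngs predicted that the mixing layer grows like $t^{2/(m+5)}$. For $-3<m\le -2$ we prove upper and lower bounds of this order for every admissible weak solution of the inhomogeneous Euler or Navier--Stokes equations. The bounds are uniform in the Atwood number and the viscosity. For Gaussian data, and at $m=-2$, they match up to powers of the logarithm of the bandwidth.

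We then turn to potential flow with a free surface. As long as the flow is smooth, the same law holds in the larger range $-3<m<-1$, both for the depth of the bubbles and for the root mean square elevation. For the latter it cannot hold when $m>-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the layer in which two fluids mix after their interface has received an impulse, for instance from a shock wave. We use the incompressible description of Richtmyer \cite{Ri60}, in the form where the interface is initially flat and the impulse is recorded in the initial velocity. There is no gravity and no surface tension. Points are denoted by $X=(x,y)\in\T^n\times\R$ with $n\ge1$, and the heavy fluid starts in $\{y<0\}$. We treat two models.

In the first, the heavy fluid has density $1$ and volume fraction $\chi$, and the light fluid has density $\mu\in[0,1]$. The Atwood number is $(1-\mu)/(1+\mu)$. With viscosity $\nu\ge0$ the equations are
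\begin{equation}\label{eq:two}
\begin{aligned}
&\partial_t\chi+\dv(\chi u)=0,\qquad \dv u=0,\qquad \rho=\mu+(1-\mu)\chi,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\nu\Delta u .
\end{aligned}
\end{equation}

In the second, the light fluid is replaced by vacuum and the heavy fluid is inviscid and irrotational. It occupies a domain $\Omega_t$ with free surface $\Sigma_t$, its velocity is $u=\nabla\phi$, and
\begin{equation}\label{eq:free}
\begin{aligned}
&\Delta\phi=0,\qquad \partial_t\phi+\tfrac12|\nabla\phi|^2+p=0 &&\text{in }\Omega_t,\\
&p=0 &&\text{on }\Sigma_t,\\
&\Sigma_t\text{ is transported by }u .
\end{aligned}
\end{equation}
In both models the initial velocity is determined by the initial potential $\phi_0(x)$ on the interface. In Richtmyer's theory $\phi_0$ is proportional to the corrugation of the interface before the impulse.

The instability was observed by Meshkov \cite{Me69}, and its importance in inertial confinement fusion and astrophysics has produced a large literature, surveyed in \cite{Zh17}. When many modes are present the width of the layer is found to grow like $t^\theta$, and a central question is the value of $\theta$. Barenblatt \cite{Ba83} obtained $\theta=2/3$ from conservation of energy, and smaller values from dissipation. For a free surface in two dimensions, the bubble merger model of Alon, Hecht, Ofer and Shvarts \cite{AHOS95} gives $\theta\approx0.4$ for the bubbles and $\theta=1$ for the spikes. When long waves are present initially, $\theta$ is expected to depend on the data. If $\phi_0$ has power spectrum $k^m$, the prediction is
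\begin{equation}\label{eq:law}
\theta=\frac{2}{m+5}.
\end{equation}
This law comes from the work of Inogamov \cite{In99,In02} and Youngs \cite{Yo04}; see also \cite{DFS95}. It has been examined numerically in \cite{TDYW10,GT20}, where the limited bandwidth of the simulations is a serious obstacle. Soulard et al.\ \cite{So18} relate the exponent to the permanence of large eddies. All of these arguments rest on modelling assumptions.

Much less has been proved about the nonlinear stage. For the Rayleigh--Taylor instability, Kalinin, Menon and Wu \cite{KMW23} gave scale invariant upper bounds on the mixing zone. Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS21} constructed infinitely many mixing solutions by convex integration, as Sz\'ekelyhidi \cite{Sz11} had done for the flat vortex sheet. For \eqref{eq:free} with a surface $y=\eta(t,x)$, Alazard and Zuily \cite{AZ23} proved that $\|\eta\|_{L^2}(1+\|\nabla\eta\|_{L^\infty})^{1/2}$ grows at least linearly, which does not separate the width from the slope. Sideris \cite{Si14} proved that the diameter of a drop grows at least linearly. We know of no rigorous determination of $\theta$ for either model.

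Our first result proves \eqref{eq:law} for the model \eqref{eq:two}. Let the initial wavelengths range from $\ep\ll1$ to $1$.

\begin{thm}\label{thm:intro1}
(Informal) Let $-3<m\le-2$. For every weak solution of \eqref{eq:two} that satisfies the energy inequality, the width of the mixing layer is bounded above and below by multiples of $t^{2/(m+5)}$. This holds from the time the shortest wave becomes nonlinear until the width approaches the longest wavelength.
\end{thm}

The precise statement is Theorem \ref{thm:two}. We make some comments on it.
\begin{enumerate}
\item No regularity, self-similarity or closure hypothesis is made. In particular the result applies to the global Leray-type solutions of the viscous problem, and to every inviscid solution with the energy inequality, whether or not it is unique.
\item The constants do not depend on $\mu\in[0,1]$. They do not depend on $\nu$ either, provided the Reynolds number of the shortest wave is at least one.
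\item The width is the integral width commonly used in simulations. The range includes $m=-2$, the case studied in \cite{TDYW10}.
\item For Gaussian data, and at $m=-2$, the constants are powers of $\log(1/\ep)$. This does not affect the exponent.
\end{enumerate}

For $m>-2$ the energy lies in the shortest waves, and \eqref{eq:law} can be expected only if that energy leaves the layer. The energy inequality does not say that it does. For the model \eqref{eq:free} we can nevertheless go further.

\begin{thm}\label{thm:intro2}
(Informal) Let $-3<m<-1$. As long as a solution of \eqref{eq:free} is smooth, and in the same range of times, the mean depth of the bubbles, their maximal depth and the root mean square elevation of the surface are all bounded above and below by multiples of $t^{2/(m+5)}$.
\end{thm}

The precise statement is Theorem \ref{thm:free}. We note the following.
\begin{enumerate}
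\item The surface may overturn, and the constants involve no norm of the solution. The result is an a priori estimate: we do not prove that the solution stays smooth.
\item The root mean square elevation always grows at least like $t^{1/2}$, so for this quantity \eqref{eq:law} is false when $m>-1$. The tips of the spikes rise at least linearly and never obey \eqref{eq:law}. See Proposition \ref{prop:general}.
\item For the bubbles with $m\ge-1$ we only obtain $\theta\le1/2$. Their true exponent in this range remains open, as do the range $m>-2$ for \eqref{eq:two} and the prefactor in the law.
\end{enumerate}

\medskip
\textbf{Heuristics and the key estimates:}
\smallskip

Write $m=-1-2\sigma$. The part of $\phi_0$ with wavelength $\ell$ has size $\ell^\sigma$ and produces a velocity $\ell^{\sigma-1}$. It becomes nonlinear when $t\ell^{\sigma-1}\approx\ell$, that is when $\ell\approx t^\theta$ with $\theta=1/(2-\sigma)$. The physical argument assumes that shorter waves have saturated by then, and that longer waves still follow the linear theory. The second assumption is the delicate one, since the nonlinear part of the flow might cancel a long wave or fill in the troughs that it creates.

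Choose units in which $t$ and $\ell$ are of order one. A wave of length $L\gg1$ has velocity $L^{\sigma-1}$. In both models we show that the rest of the flow changes this velocity by $O(L^{-1})$, which is smaller because $\sigma>0$.

For \eqref{eq:two} we use the relative energy method (see for example \cite{Li96}), comparing the solution with a regularization of its initial data. We then test the momentum equation against a regularized vortex sheet of wavelength $L$.

For \eqref{eq:free} we use instead that the pressure is superharmonic, and hence nonnegative. This is the fact behind the Taylor sign condition \cite{Wu99}, and it has been combined with virial identities in \cite{Si14,AIT18,AZ23}. It says that
\[
\partial_t\phi+\tfrac12|\nabla\phi|^2\le0\quad\text{in }\Omega_t,\qquad\text{with equality on }\Sigma_t .
\]
So $\phi$ decreases at a fixed point of the fluid, while along a surface particle it increases by the action. A bubble can reach a point only if these two facts are compatible there. This is the balance that gives the same exponent in the Hopf--Lax formula for Burgers turbulence \cite{GSAFT97}. The long waves are then controlled by a subharmonic barrier. To see that the troughs are not filled in, we use that fluid crossing the layer quickly acquires a large potential, which it must lose through the pressure before it can return to the bulk.

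Section \ref{sec:notation} introduces the data, the solutions and a rescaling, and Section \ref{sec:results} states the results. They are proved in Section \ref{sec:two} for two fluids and in Section \ref{sec:free} for the free surface. The appendix treats Gaussian data.

\section{Notation, initial data and notions of solution}\label{sec:notation}

Let $\T^n=(\R/2\pi\Z)^n$. We write $\av f$ for the mean of $f$ in $x$. All volumes and integrals are taken per unit horizontal area, so that $\int f=\int_\R\av f\,dy$. The vertical component of $u$ is $v$, and $|D|=\sqrt{-\Delta_x}$. We fix $0<\sigma<1$ and put
\[
m=-1-2\sigma,\qquad\theta=\frac1{2-\sigma}=\frac2{m+5}.
\]
Constants $C$ depend only on $n$ and $\sigma$.

\subsection{The initial data}

Let $\phi_0\in C^\infty(\T^n)$ be real with mean zero, and let $\Phi=e^{y|D|}\phi_0$ be its harmonic extension to $y\le0$. Our hypotheses involve two parameters $\Lambda\ge2$ and $0<\ep<1$. They say that the initial velocity at depth $r$ has size $r^{\sigma-1}$:
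\begin{align}
|\nabla\Phi(x,-r)|&\le\Lambda r^{\sigma-1} &&\text{for all $x$ and all }r>0,\label{A1}\tag{A1}\\
\av{|\nabla\Phi(\cdot,-r)|^2}&\ge\Lambda^{-2}r^{2\sigma-2} &&\text{for }\ep\le r\le1 .\label{A2}\tag{A2}
\end{align}
For the two fluid problem we also need
\begin{equation}\label{A3}\tag{A3}
\int_{-r<y<0}|\nabla\Phi|^2\le\Lambda^2r^{2\sigma-1}\qquad\text{for }r\ge\ep .
\end{equation}
If $\sigma>1/2$, this follows from \eqref{A1} after multiplying $\Lambda$ by $(2\sigma-1)^{-1/2}$. For example,
\[
\phi_0=\sum_{1\le2^j\le1/\ep}2^{-\sigma j}\cos(2^jx_1)
\]
satisfies \eqref{A1} and \eqref{A2} with $\Lambda$ independent of $\ep$.

\subsection{Solutions in the two fluid case}

If $G$ is harmonic in $\{y<0\}$ and $\tau:\R\to(-\infty,0]$ is Lipschitz, set
\begin{equation}\label{eq:V}
V[G,\tau](x,y)=\big(\tau'(y)\,\nabla_xG(x,\tau(y)),\ G_y(x,\tau(y))\big).
\end{equation}
This field is divergence free, since its divergence is $\tau'\Delta G$. The initial data for \eqref{eq:two} are
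\[
\chi_0=\one_{\{y<0\}},\qquad u_0=V[\Phi,-|y|].
\]
Thus $u_0$ is the vortex sheet that equals $\nabla\Phi$ below the interface, is irrotational above it, and has continuous normal component.

Call a function \emph{decaying} if it is Lipschitz and decays exponentially as $|y|\to\infty$, together with its gradient.

\begin{definition}\label{def:weak}
An \emph{admissible solution} of \eqref{eq:two} on $[0,T]$ is a pair $(\chi,u)$ with the following properties. We have $0\le\chi\le1$, the field $u$ is locally integrable and divergence free, $\sqrt\rho\,u\in L^\infty_tL^2$, and $\nabla u\in L^2_tL^2$ if $\nu>0$. For every decaying $\zeta$ and every $t$,
\begin{equation}\label{eq:transport}
\int(\chi(t)-\chi_0)\zeta=\int_0^t\!\!\int\chi u\cdot\nabla\zeta .
\end{equation}
For every smooth, decaying, divergence free $\xi$ and almost every $t$,
\begin{equation}\label{eq:momentum}
\int\rho u(t)\cdot\xi-\int\rho_0u_0\cdot\xi=\int_0^t\!\!\int\big(\rho u\cdot(u\cdot\nabla)\xi-\nu\nabla u:\nabla\xi\big).
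\end{equation}
For almost every $t$,
\begin{equation}\label{eq:energy}
\frac12\int\rho|u(t)|^2+\nu\int_0^t\!\!\int|\nabla u|^2\le\frac12\int\rho_0|u_0|^2 .
\end{equation}
\end{definition}

For $\mu,\nu>0$ and $n\le2$, the Leray-type construction described in \cite[Chapter 2]{Li96} gives such solutions for all time. We measure the layer by the integral width and the displaced volume,
\[
W(t)=\int_\R\av\chi(1-\av\chi)\,dy,\qquad M(t)=\int|\chi(t)-\chi_0| .
\]
Clearly $W\le M$.

\subsection{Solutions in the free surface case}

By a \emph{smooth solution} of \eqref{eq:free} on $[0,T]$ we mean the following. The $\Sigma_t$ form a smooth family of compact embedded hypersurfaces with $\Sigma_0=\{y=0\}$, and $\Omega_t$ is the region below $\Sigma_t$. The functions $\phi$ and $p$ are bounded, smooth up to the boundary, and satisfy \eqref{eq:free} with $\phi(0)=\Phi$. We define
\begin{align*}
h(x,t)&=\max\{-y:\ (x,y)\in\Sigma_s\text{ for some }0\le s\le t\},\\
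Z(t)^2&=2\int|y|\,|\one_{\Omega_t}-\one_{\Omega_0}|=2\int y\,(\one_{\Omega_t}-\one_{\Omega_0}).
\end{align*}
So $h\ge0$ is the depth that the bubbles have reached. If $\Sigma_t$ is the graph of $\eta$, then $Z^2=\av{\eta^2}$. We call $Z$ the root mean square elevation.

\subsection{Rescaling}\label{sec:scaling}

Since there is no gravity, length and time can be rescaled independently. Let $\delta\in(0,1)$ be small and $K\ge1$ be large. They will be chosen in this order, depending only on $n$ and $\sigma$. Given a time $t$, put
\[
R=(\Lambda t/\delta)^\theta,\qquad L=(8K\delta^{-2}\Lambda^4)^{1/\sigma}.
\]
We measure lengths in units of $R$ and time in units of $t$, and call the new time $s$. Potentials are then measured in units of $R^2/t$, and the viscosity becomes $\nu t/R^2$. The period changes, but no estimate below depends on it. We keep the same letters for the rescaled quantities.

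\begin{lem}\label{lem:data}
Assume \eqref{A1}, \eqref{A2}, $t^\theta\ge\ep$ and $2LR\le1$. After rescaling the following hold, with constants independent of $\delta$ and $K$.
\begin{enumerate}[label=(\alph*)]
\item For $k=1,2$ and $r>0$, and for $X,X'$ in $\{y\le0\}$,
\[
|\nabla^k\Phi(x,-r)|\le C\delta r^{\sigma-k},\qquad|\Phi(X)-\Phi(X')|\le C\delta|X-X'|^\sigma .
\]
\item The harmonic function $F(x,y)=L^{1-\sigma}\Phi_y(x,y-2L)$ satisfies $\av F=0$, $|F|\le1$ and $|\nabla^kF|\le C(L+|y|)^{-k}$ for $k=1,2$ and $y\le0$. Its trace $f=F(\cdot,0)$ satisfies
\begin{equation}\label{eq:signal}
\av{f\,\Phi_y(\cdot,y)}\ge K/L\qquad\text{for }-2\le y\le0 .
\end{equation}
\item If \eqref{A3} holds, then $\int_{-1<y<0}|\nabla\Phi|^2\le1$. If the original viscosity is at most $\ep^\sigma$, the new one is at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $t\Lambda R^{\sigma-2}=\delta$ and $R\ge t^\theta\ge\ep$. So \eqref{A1} becomes $|\nabla\Phi(x,-r)|\le\delta r^{\sigma-1}$, and \eqref{A2} gives
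\[
\av{|\nabla\Phi(\cdot,-r)|^2}\ge\delta^2\Lambda^{-4}r^{2\sigma-2}\qquad\text{for }1\le r\le2L .
\]
The bounds on higher derivatives of $\Phi$ and on $F$ follow from interior estimates for harmonic functions. For the H\"older bound, integrate $\nabla\Phi$ along the path that descends from $X$ by $|X-X'|$, goes straight to the point at the same distance below $X'$, and rises to $X'$. By Plancherel's theorem, for $-2\le y\le0$,
\[
\av{f\,\Phi_y(\cdot,y)}=\tfrac12L^{1-\sigma}\av{|\nabla\Phi(\cdot,\tfrac y2-L)|^2}\ge\tfrac18\delta^2\Lambda^{-4}L^{\sigma-1}=K/L .
\]
Finally, \eqref{A3} with $r=R$ bounds the rescaled integral by $\delta^2$, and $\ep^\sigma t/R^2\le t^{\sigma\theta+1-2\theta}=1$.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{The two fluid case}

\begin{thm}\label{thm:two}
Let $n\ge1$ and $1/2\le\sigma<1$. There is a constant $C=C(n,\sigma)$ with the following property. Let $\phi_0$ satisfy \eqref{A1}, \eqref{A2} and \eqref{A3}, and let $0\le\mu\le1$ and $0\le\nu\le\ep^\sigma$. Then every admissible solution of \eqref{eq:two} on $[0,T]$ satisfies
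\[
\Lambda^{-C}t^\theta\le W(t)\le M(t)\le\Lambda^Ct^\theta
\]
for all $t\le T$ with $\ep\le t^\theta\le\Lambda^{-C}$.
\end{thm}

\subsection{The free surface case}

\begin{thm}\label{thm:free}
Let $n\ge1$ and $0<\sigma<1$. There is a constant $C=C(n,\sigma)$ with the following property. Let $\phi_0$ satisfy \eqref{A1} and \eqref{A2}. Then every smooth solution of \eqref{eq:free} on $[0,T]$ satisfies
\begin{gather*}
\Lambda^{-C}t^\theta\le\av{h(\cdot,t)}\le\max_xh(x,t)\le\Lambda^Ct^\theta,\\
\Lambda^{-C}t^\theta\le Z(t)\le\Lambda^Ct^\theta
\end{gather*}
for all $t\le T$ with $\ep\le t^\theta\le\Lambda^{-C}$.
\end{thm}

The next result makes no assumption on the spectrum. It describes the case where the oscillation of $\phi_0$ comes from the shortest waves, which is what happens for $m>-1$.

\begin{prop}\label{prop:general}
Let $\phi_0\not\equiv0$ be smooth with mean zero, and consider a smooth solution of \eqref{eq:free}.
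\begin{enumerate}[label=(\alph*)]
\item We have $\max_xh(x,t)\le\sqrt{2t\osc\phi_0}$.
\item The ratio $Z(t)^2/(2t)$ is positive, nondecreasing and at most $-\min\phi_0$.
\item The height $\max_{\Sigma_t}y$ is a convex function of $t$, and is at least $t\max|D|\phi_0$.
\end{enumerate}
\end{prop}

In particular, for a global solution $Z(t)/\sqrt t$ converges to a positive finite limit.

\subsection{Gaussian data}

Let $g_k$, $k\in\Z^n\setminus\{0\}$, be standard complex Gaussian variables, independent apart from the relation $g_{-k}=\overline{g_k}$. The field
\begin{equation}\label{eq:gauss}
\phi_0(x)=\sum_{0<|k|\le1/\ep}|k|^{-\sigma-n/2}g_ke^{ik\cdot x}
\end{equation}
has power spectrum of order $k^m$ after summation over spherical shells.

\begin{cor}\label{cor:gauss}
Let $\phi_0$ be given by \eqref{eq:gauss}. With probability tending to $1$ as $\ep\to0$, the conclusion of Theorem \ref{thm:two} (if $-3<m\le-2$) and that of Theorem \ref{thm:free} (if $-3<m<-1$) hold for all solutions, with $\Lambda=\log(1/\ep)$.
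\end{cor}

Hence if $t^\theta=\ep^a$ with $0<a\le1$ fixed, the ratio $\log W(t)/\log t$ tends in probability to $2/(m+5)$ as $\ep\to0$. The corollary follows from the two theorems and Lemma \ref{lem:gauss}.

\section{Proof of the main result for the two fluid case}\label{sec:two}

Fix $t$ as in Theorem \ref{thm:two} and rescale as in Section \ref{sec:scaling}. Since $\Lambda\ge2$, both $L$ and $R/t^\theta$ lie between $1$ and a fixed power of $\Lambda$. Thus $2LR\le1$ if the constant in the theorem is large enough, and it suffices to prove that
\begin{equation}\label{eq:goal1}
M(1)\le C,\qquad W(1)\ge1/L .
\end{equation}
In this section and the next, $C$ is independent of $K$.

\subsection{The regularized vortex sheets}

Let $r=\sqrt{1+y^2}$. With the notation \eqref{eq:V}, define
\[
U=V[\Phi,-r],\qquad\xi=V[F,-r],\qquad\xi_0=V[F,-|y|].
\]
The fields $U$ and $\xi$ are smooth, decaying and divergence free. We have
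\[
|r'|\le1,\qquad r''=r^{-3},\qquad0\le r-|y|\le r^{-1},\qquad|r'-\operatorname{sgn}y|\le r^{-2}.
\]
Lemma \ref{lem:data} therefore gives
\begin{gather}
|U|\le Cr^{\sigma-1},\qquad|\nabla U|\le Cr^{\sigma-2},\qquad|U-u_0|\le Cr^{\sigma-3}\ \text{ for }|y|\ge1,\label{eq:U}\\
|\nabla\xi|\le\frac C{Lr},\qquad|\xi-\xi_0|\le\frac C{Lr^2}.\label{eq:xi}
\end{gather}
From \eqref{eq:U} and Lemma \ref{lem:data}(c) we get $\int|u_0-U|^2\le C$.

\subsection{The relative energy and the upper bound}

\begin{lem}\label{lem:rel}
For almost every $s\in[0,1]$,
\[
\int\rho|u-U|^2+\int\frac{\rho|u|^2}{r}+\nu\int_0^1\!\!\int|\nabla u|^2\le C .
\]
Moreover $M(s)\le C$ for every $s\in[0,1]$.
\end{lem}

\begin{proof}
If $\mu>0$ then $u\in L^2$, so in all cases
\begin{equation}\label{eq:divfree}
\mu\int u\cdot\nabla\zeta=0\qquad\text{for every decaying }\zeta .
\end{equation}
Hence \eqref{eq:transport} also holds with $\rho$ in place of $\chi$. Take this identity with $\zeta=|U|^2/2$, add \eqref{eq:energy}, and subtract \eqref{eq:momentum} with the test field $U$. For $\mathcal E=\frac12\int\rho|u-U|^2$ we find
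\[
\mathcal E(s)\le\mathcal E(0)-\int_0^s\!\!\int\rho(u-U)\cdot(u\cdot\nabla)U-\nu\int_0^s\!\!\int\nabla u:(\nabla u-\nabla U).
\]
By \eqref{eq:U}, $|u-U||u||\nabla U|\le C|u-U|^2+Cr^{4\sigma-6}$ and $\int|\nabla U|^2\le C$. Since $\nu\le1$,
\[
\mathcal E(s)+\frac\nu2\int_0^s\!\!\int|\nabla u|^2\le C+C\int_0^s\mathcal E .
\]
Gronwall's inequality bounds the first and third terms in the lemma. The second is then bounded because $|U|^2/r\le Cr^{2\sigma-3}$ is integrable.

Let $\vartheta$ be a Lipschitz cutoff with $0\le\vartheta\le1$, equal to $1$ near $0$, and nonincreasing in $|y|$. Use \eqref{eq:transport} with $\zeta=\min(y_+,1)\vartheta(y/N)$ and let $N\to\infty$. Since $\chi\le\rho\le1$ and $\sqrt\rho\,u\in L^\infty_tL^2$, the term containing $\vartheta'$ is $O(N^{-1/2})$. We obtain
\[
\int_{y>1}\chi(s)\le\int_0^1\!\!\int_{0<y<1}\chi|v|\le C,
\]
and so $\int_{y>0}\chi(s)\le C$. The choice $\zeta=\vartheta(y/N)$ shows in the same way that $\int_{y<0}(1-\chi)=\int_{y>0}\chi$. Hence $M(s)\le C$.
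\end{proof}

\subsection{Permanence of the long wave}

Let $H(x,y)=F(x,-|y|)$. This function is decaying, with $|H|\le1$, $|\nabla H|\le C/L$ and $\xi_0=(2\chi_0-1)\nabla H$. Define
\[
J(s)=\int\chi u\cdot\nabla H .
\]

\begin{lem}\label{lem:perm}
For almost every $s\in[0,1]$ we have $J(s)\ge(K-C)/L$.
\end{lem}

\begin{proof}
Let $P(s)=\int\rho u\cdot\xi$. By \eqref{eq:momentum}, \eqref{eq:xi} and Lemma \ref{lem:rel},
\begin{equation}\label{eq:P}
|P(s)-P(0)|\le\frac CL\int_0^1\!\!\int\Big(\frac{\rho|u|^2}r+\frac{\nu|\nabla u|}r\Big)\le\frac CL .
\end{equation}
We now compare $P$ with $J$. First, \eqref{eq:xi} gives
\[
\Big|P-\int\rho u\cdot\xi_0\Big|\le\frac CL\int\frac{\rho|u|}{r^2}\le\frac CL .
\]
Next, we have the identity
\[
\rho\,(2\chi_0-1)=(1+\mu)\chi-\mu+e,\qquad e=2\mu(1-\chi)\one_{\{y<0\}}-2\chi\one_{\{y>0\}} .
\]
Together with \eqref{eq:divfree} it shows that
\[
\int\rho u\cdot\xi_0=(1+\mu)J+\int e\,u\cdot\nabla H .
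\]
Since $|e|\le2\min(\rho,|\chi-\chi_0|)$, Lemma \ref{lem:rel} yields
\[
\int|e||u|\le2M^{1/2}\Big(\int\rho|u-U|^2\Big)^{1/2}+2M\|U\|_{L^\infty}\le C .
\]
Thus $|P-(1+\mu)J|\le C/L$ for almost every $s$. The same argument applies at $s=0$. By \eqref{eq:P} we conclude that $|J(s)-J(0)|\le C/L$. Finally, by \eqref{eq:signal},
\[
J(0)=\int_{y<0}\nabla\Phi\cdot\nabla F=\av{f\,\Phi_y(\cdot,0)}\ge K/L .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

The first bound in \eqref{eq:goal1} is in Lemma \ref{lem:rel}. For the second, use \eqref{eq:transport} with $\zeta=H$. Since $\av H=0$, and $\chi_0$ and $\av\chi$ depend only on $y$, at $s=1$ we have
\[
\frac{K-C}L\le\int_0^1J\,ds=\int(\chi-\av\chi)H\le\int|\chi-\av\chi| .
\]
Now $|\chi-\av\chi|\le\chi(1-\av\chi)+(1-\chi)\av\chi$, so the right hand side is at most $2W(1)$. Taking $K\ge C+2$ completes the proof. \qed

\section{Proof of the main results for the free surface case}\label{sec:free}

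\subsection{Some consequences of the sign of the pressure}

We will use the following minimum principle. If $w$ is continuous on $\overline{\Omega_t}$, bounded below and superharmonic, then $w\ge\min_{\Sigma_t}w$. To see this, apply the usual minimum principle to $w-\gamma y$ and let $\gamma\downarrow0$.

On a horizontal plane lying below $\Sigma_t$, the bounded harmonic function $\phi$ satisfies $v=|D|\phi$. Hence on such a plane
\begin{equation}\label{eq:plane}
\av v=0,\qquad\av{v^2}=\tfrac12\av{|u|^2}.
\end{equation}
In particular no fluid enters from below, and $\int(\one_{\Omega_t}-\one_{\Omega_0})=0$.

\begin{lem}\label{lem:basic}
A smooth solution of \eqref{eq:free} has $p\ge0$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $X\in\Omega_s$ for all $0\le s<t$, then $\phi(t,X)\le\Phi(X)$.
\item If the surface particle that starts at $X_0\in\Sigma_0$ is at $X$ at time $t>0$, then
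\[
\phi(t,X)\ge\Phi(X_0)+\frac{|X-X_0|^2}{2t}.
\]
\item If $h(x,t)>0$ and $X=(x,-h(x,t))$, there is $X_0\in\Sigma_0$ with
\[
h(x,t)^2\le|X-X_0|^2\le2t\,(\Phi(X)-\Phi(X_0)).
\]
\item Let $I(t)=\int_{\Omega_t}v$. Then $Z(t)^2=2\int_0^tI$, and for every $y<-\max_xh(x,t)$,
\[
I(t)=\int_0^t\av{(p+v^2)(s,\cdot,y)}\,ds=-\av{\phi(t,\cdot,y)} .
\]
\end{enumerate}
\end{lem}

Part (d) is a form of a classical identity of Longuet-Higgins; see \cite[Section 1.4]{AZ23}.

\begin{proof}
Bernoulli's equation gives $\Delta p=-|\nabla^2\phi|^2$, so $p\ge0$ by the minimum principle. Hence $\partial_t\phi\le0$, which proves (a). With $D_t=\partial_t+u\cdot\nabla$ we have
\begin{equation}\label{eq:Dtphi}
D_t\phi=\tfrac12|u|^2-p .
\end{equation}
Integrating along a surface particle and using the Cauchy--Schwarz inequality gives (b). For (c), let $s\le t$ be the first time at which $X\in\Sigma_s$, and apply (a) and (b) at time $s$.

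For (d), we work in the part of $\Omega_s$ above the plane at height $y$. By \eqref{eq:plane} the rest of $\Omega_s$ does not contribute to $I$. The transport theorem gives $(Z^2/2)'=I$. The vertical momentum equation and the condition $p|_{\Sigma_s}=0$ give $I'=\av{p+v^2}$. By \eqref{eq:plane} and Bernoulli's equation this equals $-\partial_s\av\phi$. Both $I$ and $\av\phi$ vanish at $s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Part (a) follows from Lemma \ref{lem:basic}(c), since $\Phi\le\max\phi_0$. By Lemma \ref{lem:basic}(d), $I$ is nondecreasing, and it is positive for $t>0$ because $\av{\Phi_y^2}>0$ on every horizontal plane. By Lemma \ref{lem:basic}(b) and the minimum principle, $\phi\ge\min\phi_0$, so that $I\le-\min\phi_0$. This proves (b).

For (c), let $Y(t,X_0)$ be the height of a surface particle and $S(t)=\max_{X_0}Y(t,X_0)$. At a highest point of $\Sigma_t$ the outward normal points upward, so $\partial_t^2Y=-p_y\ge0$ there. Thus at every time $S$ is touched from below by a smooth function with nonnegative second derivative. It follows that for $\gamma>0$ no function $S+\gamma t^2-ct$ has an interior local maximum, and hence $S$ is convex. Also $S(0)=0$ and $S'(0+)\ge\max\Phi_y(\cdot,0)=\max|D|\phi_0$.
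\end{proof}

\subsection{The barrier and the upper bounds}

We now fix $t$ as in Theorem \ref{thm:free} and rescale. As in Section \ref{sec:two}, it suffices to prove that
\begin{equation}\label{eq:goal2}
\max_xh(x,1)\le\frac12,\qquad\frac1{2L^2}\le Z(1)^2\le4,\qquad\av{h(\cdot,1)}\ge\frac1{L^2}.
\end{equation}
Let $B=\{y<-h(x,1)\}$, which we call the bulk. It is contained in $\Omega_s$ for all $0\le s\le1$. Put $\omega(y)=y$ for $y\le0$ and $\omega(y)=\tanh y$ for $y\ge0$, and define
\[
\Psi(x,y)=\Phi(x,\omega(y)-2)+\tfrac14y_+^2 .
\]

\begin{lem}\label{lem:barrier}
If $\delta$ is small enough, then $h(\cdot,1)\le1/2$ and, for $0\le s\le1$,
\begin{align}
&\phi\ge\Psi-1 &&\text{in }\Omega_s,\label{eq:lower}\\
&\phi\le\Psi+1\quad\text{and}\quad\Phi-2\le\phi\le\Phi &&\text{in }B.\label{eq:bulk}
\end{align}
\end{lem}

\begin{proof}
In Lemma \ref{lem:basic}(c) the distance $d=|X-X_0|$ satisfies $d^2\le C\delta d^\sigma$, by Lemma \ref{lem:data}(a). So $h\le d\le1/2$ if $\delta$ is small.

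The function $\Psi$ is $C^{1,1}$ and is harmonic in $\{y<0\}$. In $\{y>0\}$ we have $\omega-2\le-1$, and so $\Delta\Psi\ge\frac12-C\delta\ge0$. Thus $\Psi$ is subharmonic. Let $X\in\Sigma_s$ be the position of the particle that started at $X_0$, and let $d=|X-X_0|$. Then $|y|\le d$, and for small $\delta$,
\[
\Psi(X)\le\Phi(X_0)+C\delta(d+2)^\sigma+\tfrac14d^2\le\Phi(X_0)+1+\tfrac12d^2\le\phi(s,X)+1,
\]
where the last step is Lemma \ref{lem:basic}(b). The minimum principle applied to $\phi-\Psi$ gives \eqref{eq:lower}. Finally, $|\Psi-\Phi|\le C\delta\le1$ in $\{y\le0\}$, and $\phi\le\Phi$ in $B$ by Lemma \ref{lem:basic}(a). This gives \eqref{eq:bulk}.
\end{proof}

From now on $\delta$ is fixed. By Lemma \ref{lem:basic}(d) and \eqref{eq:bulk} we have $I\le2$, and hence $Z(1)^2\le4$.

\subsection{Permanence of the long wave}

For $-2\le y\le-1$ and $0\le s\le1$ we claim that
\begin{equation}\label{eq:perm}
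|u|\le C,\qquad\av{fv}\ge\frac{K-C}L .
\end{equation}
The function $\phi-\Phi$ is harmonic and bounded by $2$ in $\{y<-1/2\}$, which gives the first bound. For the second, note that $|D|f=F_y(\cdot,0)$ is bounded by $C/L$. Therefore
\[
|\av{f(v-\Phi_y)}|=|\av{(\phi-\Phi)\,|D|f}|\le C/L,
\]
and \eqref{eq:perm} follows from \eqref{eq:signal}.

Take $K\ge C+1$. Since $|f|\le1$, we get $\av{v^2}\ge L^{-2}$ at $y=-1$. Lemma \ref{lem:basic}(d) then gives $I(s)\ge sL^{-2}$, and so $Z(1)^2\ge L^{-2}$.

\subsection{The lower bound on the depth of the bubbles}

It remains to prove the last inequality of \eqref{eq:goal2}. The mean depth $\av{h(\cdot,1)}$ is positive, since the surface initially moves downward somewhere. Write it as $\lambda^{-2}$, with $\lambda>1$. By conservation of volume,
\begin{equation}\label{eq:volume}
|\Omega_s\setminus B|=\lambda^{-2}\qquad\text{for }0\le s\le1 .
\end{equation}
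Let $\kappa(y)$ be a smooth cutoff with $0\le\kappa\le1$, equal to $1$ on $[-1,0]$, supported in $[-2,1]$, and nondecreasing on $[-2,-1]$. Below, $\iint$ denotes the integral over $0\le s\le1/2$ and $X\in\Omega_s$.

\medskip
\noindent\textbf{Step 1:} We bound the pressure in the layer. Let $g''=\kappa^2$ with $g=0$ for $y\le-2$, and put $G(s)=\int g(y)(\one_{\Omega_s}-\one_{\Omega_0})$. Then
\[
G'=\int_{\Omega_s}g'v,\qquad G''=\int_{\Omega_s}\kappa^2(v^2+p),\qquad G(0)=G'(0)=0 .
\]
Since $|g(y)-g(0)|\le3|y|$ and volume is conserved, $G(1)\le\frac32Z(1)^2\le6$. Taylor's formula and $p\ge0$ give
\begin{equation}\label{eq:pressure}
\iint\kappa^2p\le12 .
\end{equation}

\noindent\textbf{Step 2:} We derive a conservation law in which fluid with a large potential has small weight. Let
\[
q=\phi-\Psi+1,\qquad\beta=e^{-q/\lambda}.
\]
By Lemma \ref{lem:barrier} we have $0<\beta\le1$ in $\Omega_s$ and $1-\beta\le2/\lambda$ in $B$. By \eqref{eq:Dtphi},
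\begin{equation}\label{eq:Dq}
D_sq=\tfrac12|u|^2-p-u\cdot\nabla\Psi,
\end{equation}
and $|\nabla\Psi|\le C$ on the support of $\kappa$. For a smooth function $a(x)$ with $|a|\le1$, the transport theorem gives
\begin{equation}\label{eq:weighted}
\Big[\int_{\Omega_s}\beta\kappa^2a\Big]_{s=0}^{s=1/2}=\iint\beta(\kappa^2)'av+\iint\beta\kappa^2u\cdot\nabla a-\frac1\lambda\iint\beta\kappa^2a\,D_sq .
\end{equation}
At both times, \eqref{eq:volume} shows that $\int_{\Omega_s}\beta\kappa^2a=\int_B\kappa^2a+O(1/\lambda)$. So the left hand side of \eqref{eq:weighted} is $O(1/\lambda)$.

Put $E=\iint\beta\kappa^2|u|^2$ and
\[
Q(a)=\int_0^{1/2}\!\!\int_{-2}^{-1}(\kappa^2)'\av{av}\,dy\,ds .
\]
The first integral on the right of \eqref{eq:weighted} has two parts. The slab $\{-2\le y\le-1\}$ lies in $B$, and by \eqref{eq:perm} it contributes $Q(a)+O(1/\lambda)$. The fluid in $\{y>0\}$ has volume at most $\lambda^{-2}$, and by the Cauchy--Schwarz inequality it contributes $O(\sqrt E/\lambda)$. The second integral is $O(\sqrt E\,\|\nabla a\|_{L^\infty})$. Therefore
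\begin{equation}\label{eq:master}
\Big|Q(a)-\frac1\lambda\iint\beta\kappa^2a\,D_sq\Big|\le\frac{C(1+\sqrt E)}\lambda+C\sqrt E\,\|\nabla a\|_{L^\infty}.
\end{equation}

\noindent\textbf{Step 3:} Take $a=1$. Then $Q(a)=0$ by \eqref{eq:plane}. On the support of $\kappa$, \eqref{eq:Dq} gives $D_sq\ge\frac14|u|^2-p-C$. So \eqref{eq:master} and \eqref{eq:pressure} imply $E\le C+C\sqrt E$, that is $E\le C$. Using \eqref{eq:Dq} and \eqref{eq:pressure} once more,
\[
\iint\beta\kappa^2|D_sq|\le C .
\]

\noindent\textbf{Step 4:} Take $a=f$, for which $\|\nabla f\|_{L^\infty}\le C/L$. On $[-2,-1]$ the function $(\kappa^2)'$ is nonnegative with integral $1$. Hence \eqref{eq:perm}, \eqref{eq:master} and Step 3 give
\[
\frac{K-C}{2L}\le Q(f)\le\frac C\lambda+\frac CL .
\]
If $K$ is large enough this forces $\lambda\le L$, that is $\av{h(\cdot,1)}\ge L^{-2}$. This completes the proof of \eqref{eq:goal2} and of Theorem \ref{thm:free}. \qed

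\section{Appendix}

\begin{lem}\label{lem:gauss}
Let $\phi_0$ be given by \eqref{eq:gauss} and let $\Lambda=\log(1/\ep)$. With probability tending to $1$ as $\ep\to0$, the conditions \eqref{A1} and \eqref{A2} hold, and so does \eqref{A3} if $\sigma\ge1/2$.
\end{lem}

\begin{proof}
The vector $\nabla\Phi(x,-r)$ is centered Gaussian, and
\[
\mathbb E|\nabla\Phi(x,-r)|^2=2\sum_{0<|k|\le1/\ep}|k|^{2-2\sigma-n}e^{-2r|k|}\le Cr^{2\sigma-2}.
\]
Take a grid of mesh $\ep^{n+3}$ in $\T^n\times(0,1]$ that includes the level $r=1$. It has at most $\ep^{-C}$ points. By the Gaussian tail bound, with probability tending to $1$ we have
\begin{equation}\label{eq:sup}
|\nabla\Phi(x,-r)|\le C\sqrt\Lambda\,r^{\sigma-1}
\end{equation}
at all of them. Also with probability tending to $1$, $|g_k|\le1/\ep$ for all $|k|\le1/\ep$, and then $|\nabla^2\Phi|\le C\ep^{-n-3}$. Comparing a point with a nearby grid point that is at least as deep, we extend \eqref{eq:sup} to all $x$ and $0<r\le1$. Since $\av{\nabla\Phi}=0$, for $r\ge1$ we have
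\[
\|\nabla\Phi(\cdot,-r)\|_{L^\infty}\le Ce^{-r}\|\nabla\Phi(\cdot,-1)\|_{L^\infty}.
\]
So \eqref{eq:sup} holds for all $r>0$. For small $\ep$ this gives \eqref{A1}, and also \eqref{A3} if $\sigma>1/2$.

If $\sigma=1/2$, then $\int_{y<0}|\nabla\Phi|^2=\sum_{0<|k|\le1/\ep}|k|^{-n}|g_k|^2$ has expectation at most $C\Lambda$. So \eqref{A3} follows from Markov's inequality.

Finally, for $\ep\le r\le1$,
\[
\av{|\nabla\Phi(\cdot,-r)|^2}\ge C^{-1}r^{2\sigma-2}\,\Gamma(r),\qquad\Gamma(r)=r^n\sum_{1/(2r)<|k|\le1/r}|g_k|^2 .
\]
The sum is never empty, and by the strong law of large numbers $\Gamma(r)$ has a positive limit as $r\to0$ almost surely. So $\inf_{0<r\le1}\Gamma(r)$ is almost surely positive. It does not depend on $\ep$, while $\Lambda\to\infty$. This gives \eqref{A2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIT18} T.~Alazard, M.~Ifrim and D.~Tataru, \emph{A Morawetz inequality for water waves}, arXiv:1806.08443.

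\bibitem{AZ23} T.~Alazard and C.~Zuily, \emph{Virial theorems and equipartition of energy for water-waves}, arXiv:2304.07872.

\bibitem{AHOS95} U.~Alon, J.~Hecht, D.~Ofer and D.~Shvarts, \emph{Power laws and similarity of Rayleigh--Taylor and Richtmyer--Meshkov mixing fronts at all density ratios}, Phys. Rev. Lett. \textbf{74} (1995), 534--537.

\bibitem{Ba83} G.~I. Barenblatt, \emph{Self-similar turbulence propagation from an instantaneous plane source}, in Nonlinear Dynamics and Turbulence, Pitman, 1983, 48--60.

\bibitem{DFS95} G.~Dimonte, C.~E. Frerking and M.~Schneider, \emph{Richtmyer--Meshkov instability in the turbulent regime}, Phys. Rev. Lett. \textbf{74} (1995), 4855--4858.

\bibitem{GKS21} B.~Gebhard, J.~J. Kolumb\'an and L.~Sz\'ekelyhidi, Jr., \emph{A new approach to the Rayleigh--Taylor instability}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 1243--1280.

\bibitem{GT20} M.~Groom and B.~Thornber, \emph{The influence of initial perturbation power spectra on the growth of a turbulent mixing layer induced by Richtmyer--Meshkov instability}, Phys. D \textbf{407} (2020), 132463.

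\bibitem{GSAFT97} S.~N. Gurbatov, S.~I. Simdyankin, E.~Aurell, U.~Frisch and G.~T\'oth, \emph{On the decay of Burgers turbulence}, J. Fluid Mech. \textbf{344} (1997), 339--374.

\bibitem{In99} N.~A. Inogamov, \emph{The role of Rayleigh--Taylor and Richtmyer--Meshkov instabilities in astrophysics: an introduction}, Astrophys. Space Phys. Rev. \textbf{10} (1999), 1--335.

\bibitem{In02} N.~A. Inogamov, \emph{Statistics of long-wavelength fluctuations and the expansion rate of Richtmyer--Meshkov turbulence zone}, Pis'ma Zh. \`Eksper. Teoret. Fiz. \textbf{75} (2002), 664--668.

\bibitem{KMW23} K.~Kalinin, G.~Menon and B.~Wu, \emph{Scale invariant bounds for mixing in the Rayleigh--Taylor instability}, arXiv:2303.01889.

\bibitem{Li96} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{Me69} E.~E. Meshkov, \emph{Instability of the interface of two gases accelerated by a shock wave}, Fluid Dyn. \textbf{4} (1969), 101--104.

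\bibitem{Ri60} R.~D. Richtmyer, \emph{Taylor instability in shock acceleration of compressible fluids}, Comm. Pure Appl. Math. \textbf{13} (1960), 297--319.

\bibitem{Si14} T.~C. Sideris, \emph{Spreading of the free boundary of an ideal fluid in a vacuum}, J. Differential Equations \textbf{257} (2014), 1--14.

\bibitem{So18} O.~Soulard, F.~Guillois, J.~Griffond, V.~Sabelnikov and S.~Simo\"ens, \emph{Permanence of large eddies in Richtmyer--Meshkov turbulence with a small Atwood number}, Phys. Rev. Fluids \textbf{3} (2018), 104603.

\bibitem{Sz11} L.~Sz\'ekelyhidi, Jr., \emph{Weak solutions to the incompressible Euler equations with vortex sheet initial data}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 1063--1066.

\bibitem{TDYW10} B.~Thornber, D.~Drikakis, D.~L. Youngs and R.~J.~R. Williams, \emph{The influence of initial conditions on turbulent mixing due to Richtmyer--Meshkov instability}, J. Fluid Mech. \textbf{654} (2010), 99--139.

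\bibitem{Wu99} S.~Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 3-D}, J. Amer. Math. Soc. \textbf{12} (1999), 445--495.

\bibitem{Yo04} D.~L. Youngs, \emph{Effect of initial conditions on self-similar turbulent mixing}, Proceedings of the 9th International Workshop on the Physics of Compressible Turbulent Mixing, Cambridge, 2004.

\bibitem{Zh17} Y.~Zhou, \emph{Rayleigh--Taylor and Richtmyer--Meshkov instability induced flow, turbulence, and mixing. I}, Phys. Rep. \textbf{720--722} (2017), 1--136.

\end{thebibliography}

\end{document}
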